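# A Converse to Courcelle's Theorem on Definable Hereditary Graph Classes

Claude

*Autonomous unpublished manuscript*

## Abstract

*Model checking for monadic second-order logic is fixed-parameter tractable on graph classes of bounded treewidth and, without edge set quantification, on classes of bounded clique-width. The known converses for subgraph-closed classes assume that the treewidth outgrows a power of $\log n$ and that graphs witnessing this are plentiful.*

*We prove exact converses for all hereditary classes that are themselves definable in counting monadic second-order logic (CMSO). These include all classes given by finitely many forbidden induced subgraphs. Unless $\mathsf{NP}\subseteq\mathsf{P/poly}$, CMSO model checking on the labelled graphs of such a class is tractable if and only if the class has bounded clique-width, and $\mathrm{MSO}_2$ model checking is tractable if and only if it has bounded treewidth. Nothing is assumed about the growth of the width. The proof uses no grid theorem.*

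## 1 Introduction

Courcelle's theorem [Cou90] says that monadic second-order logic with edge set quantification ($\mathrm{MSO}_2$) has fixed-parameter tractable model checking on every graph class of bounded treewidth. Courcelle, Makowsky and Rotics [CMR00] proved the corresponding result for vertex set quantification and bounded clique-width. Both results allow labelled graphs and modular counting. One would like to know whether there is any natural class of unbounded width on which these logics remain tractable.

Kreutzer and Tazari [KT10] gave a partial answer for treewidth. Unless SAT has subexponential algorithms, $\mathrm{MSO}_2$ is intractable on every subgraph-closed class whose treewidth exceeds a suitable power of $\log n$, provided that the graphs witnessing this occur at all scales and can be constructed efficiently. They left two questions open. The first concerns clique-width, for which they lacked an obstruction comparable to grid-like minors. The second concerns classes whose width is unbounded but at most logarithmic.

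We answer both questions, in the labelled setting, for the following classes.

**Definition 1.1.** A class $\mathcal C$ of graphs is *hereditary* if it is closed under induced subgraphs. It is *definable* if it is the class of finite models of a sentence of CMSO, monadic second-order logic with vertex set quantification and modular counting.

We write $\mathcal C^V$ for the graphs of $\mathcal C$ with arbitrary vertex labels, and $\mathcal C^{VE}$ if edges may be labelled too. The fragment of CMSO that counts only modulo 2 is $\mathrm{C_2MSO}$, and the fragment without counting is $\mathrm{MSO}_1$.

**Theorem 1.2.** *Let $\mathcal C$ be a definable hereditary class, and suppose that $\mathsf{NP}\not\subseteq\mathsf{P/poly}$.*

1. *If $\mathcal C$ has bounded clique-width, then $\mathrm{MC}(\mathrm{CMSO},\mathcal C^V)$ is fixed-parameter tractable. Otherwise $\mathrm{MC}(\mathrm{C_2MSO},\mathcal C^V)$ is not in $\mathsf{XP}$.*
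2. *If $\mathcal C$ has bounded treewidth, then $\mathrm{MC}(\mathrm{MSO}_2,\mathcal C^{VE})$ is fixed-parameter tractable. Otherwise it is not in $\mathsf{XP}$.*

The upper bounds are the known ones. The lower bounds come from an unconditional statement.

**Theorem 1.3.** *Let $\mathcal C$ be a definable hereditary class of unbounded clique-width. There are $\mathrm{C_2MSO}$-formulas $\mathit{vertex}(x)$, $\mathit{edge}(x)$ and $\mathit{inc}(x,y)$ with the following property. For every $m\ge2$, some graph in $\mathcal C^V$ has $O(m^7)$ vertices, and in this graph the formulas define the incidence structure of $K_m$. The same holds with $\mathrm{MSO}_2$-formulas.*

For many classes the labels, or the parity quantifier, can be dispensed with.

**Corollary 1.4.** *Let $\mathcal C$ be a definable hereditary class of unbounded clique-width, and suppose that $\mathsf{NP}\not\subseteq\mathsf{P/poly}$.*

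1. *If $\mathcal C$ has bounded degeneracy, then $\mathrm{MC}(\mathrm{MSO}_1,\mathcal C^V)$ is not in $\mathsf{XP}$.*
2. *If $\mathcal C$ is closed under adding pendant vertices, or under adding false twins, or under adding true twins, then $\mathrm{MC}(\mathrm{C_2MSO},\mathcal C)$ is not in $\mathsf{XP}$.*

*If both hypotheses hold, then $\mathrm{MC}(\mathrm{MSO}_1,\mathcal C)$ is not in $\mathsf{XP}$.*

The hypothesis of Part 2 holds, for instance, if all forbidden induced subgraphs have minimum degree at least 2, or if none of them has twins.

As an example, consider the graphs with no triangle and no induced subdivision of $K_{2,3}$. Their treewidth is unbounded [ST21] but only $O(\log n)$, so that many NP-hard problems become polynomial on them [ACHS22]. Nevertheless a single $\mathrm{MSO}_1$-sentence is hard on these graphs, without any labels (Section 6).

### 1.1 Related Work

Makowsky and Mariño [MM03] proved a converse to Courcelle's theorem for classes closed under topological minors. Kreutzer [Kre12] treated labelled classes of sufficiently large polylogarithmic treewidth, and Kreutzer and Tazari [KT10] replaced labels by closure under subgraphs. Ganian et al. [GHL+14] obtained a version for $\mathrm{MSO}_1$ on vertex-labelled, subgraph-closed classes under a non-uniform assumption. The last three results all need a polylogarithmic growth condition. Kreutzer [Kre12, Conjecture 9.2] conjectured an analogue for $\mathrm{MSO}_1$ on hereditary classes of polylogarithmically unbounded clique-width.

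Courcelle and Oum [CO07] showed that grids of all sizes are $\mathrm{C_2MSO}$-definable in every class of unbounded clique-width. The grid theorem for vertex-minors [GKMW23] gives another proof. This yields undecidability, but no lower bound for model checking, because the grids may be minute compared with their hosts. The point of Theorem 1.3 is the polynomial size.

For finitely many forbidden induced subgraphs, Lozin and Razgon [LR22] characterised bounded treewidth by explicit obstructions. Our proof needs no such characterisation for clique-width. For first-order logic, the boundary of tractability on hereditary classes has recently been determined [DMT26].

### 1.2 On the Hypotheses

Most hereditary classes in the literature are definable. Examples are perfect graphs, even-hole-free graphs, and all classes given by finitely many forbidden induced subgraphs, minors, induced minors or vertex-minors.

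Definability cannot simply be omitted. If the walls are subdivided at a sufficiently fast rate, their subgraphs form a class of unbounded width on which model checking is tractable; compare [MM03]. Theorem 1.2 says that no such example is definable.

Our results fall short of Kreutzer's conjecture as he stated it. They assume definability in place of a growth condition, and outside the cases of Corollary 1.4 they use labels and parity. Our complexity assumption is non-uniform, since the graphs of Theorem 1.3 are supplied as advice. It holds unless the polynomial hierarchy collapses [KL80].

### 1.3 Overview of the Proof

The main observation concerns a smallest graph of $\mathcal C$ in which prescribed pairs of vertex sets are highly connected. In such a graph, a cut of rank $s$ can separate only $F(s)$ vertices from the prescribed ones, where $F$ is an elementary function. Heredity ensures that every vertex is needed for some connection, which produces long chains of small cuts. Definability allows us to shorten these chains.

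We use this twice. The first application gives graphs of arbitrarily large clique-width in which every large vertex set is well connected to every other. By a theorem of Mählmann, these graphs contain long induced subgraphs with a definable linear order, which we call *rulers*. The connections between segments of a ruler allow a formula to compare small numbers written in different segments. The second application discards the rest of the host graph and retains these connections on polynomially many vertices.

The numbers that can be compared in this way are only of the size of an iterated logarithm. But the height of the tower $F$ depends only on $\mathcal C$, so a fixed number of nested binary encodings makes up for the loss.

Several ingredients are classical. Exchanging a part of a graph for a smaller equivalent one goes back to graph reduction [ACPS93], and its use to reach unbreakable graphs appears in [LRSZ18]. The nested encodings are due to Stockmeyer [Sto74]; see also [FG04], and [MST02] for their use on thin grids.

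**Organisation.** Sections 2 and 3 collect what we need from graph theory and logic. Section 4 constructs rulers with prescribed connections. Section 5 defines complete graphs on them, which proves Theorem 1.3. Section 6 derives Theorem 1.2 and Corollary 1.4, and Section 7 concludes.

## 2 Preliminaries

Graph means finite simple graph, and logarithms are binary. Put $\mathrm{tow}_0(x)=x$ and $\mathrm{tow}_{i+1}(x)=2^{\mathrm{tow}_i(x)}$. We call a function *elementary* if, for some $d$, it is at most $\mathrm{tow}_d(x)$ for all $x\ge1$.

For $A,B\subseteq V(G)$, not necessarily disjoint, let $\mathrm{rk}(A,B)$ be the rank over $\mathbb F_2$ of the submatrix of the adjacency matrix with rows $A$ and columns $B$. Ranks of submatrices satisfy the inequality [Mur00]

$$\mathrm{rk}(A,B)+\mathrm{rk}(A',B')\ \ge\ \mathrm{rk}(A\cap A',B\cup B')+\mathrm{rk}(A\cup A',B\cap B').\tag{1}$$

The *cut-rank* of $A$ is $\rho(A):=\mathrm{rk}(A,V(G)\setminus A)$. It is invariant under complementing $A$ and is at most $|A|$. By (1),

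$$\rho(A)+\rho(A')\ \ge\ \rho(A\cap A')+\rho(A\cup A').\tag{2}$$

In particular $\rho(A\setminus A')\le\rho(A)+\rho(A')$.

**Definition 2.1.** Let $I,J\subseteq V(G)$ be disjoint. An *$(I,J)$-cut* is a set $A$ with $I\subseteq A\subseteq V(G)\setminus J$. The pair $(I,J)$ is *linked* if every $(I,J)$-cut has cut-rank at least $|I|$. A set $X$ is *well-linked* if every pair of disjoint subsets of $X$ of equal size is linked.

If $(I,J)$ is linked then $|I|\le|J|$, as the cut $V(G)\setminus J$ shows. A set $X$ is well-linked if and only if $\rho(A)\ge\min(|X\cap A|,|X\setminus A|)$ for all $A$. We use clique-width and rank-width only through the next two theorems.

**Theorem 2.2** (Oum and Seymour [OS06]). *A class has bounded clique-width if and only if it has bounded rank-width. Let $k\ge2$. A graph of rank-width greater than $k$ has a well-linked set of size $k$, and a graph with such a set has rank-width at least $k/3$.*

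**Definition 2.3.** A *flipped half-graph of length $L$* has vertices $a_1,\dots,a_L,b_1,\dots,b_L$. The $a_i$ form a clique or an independent set, and so do the $b_i$. The edges between the two sets are either all $a_ib_{i'}$ with $i\le i'$ or all $a_ib_{i'}$ with $i>i'$.

A *flipped $rP_L$* has vertex set $\{1,\dots,r\}\times\{1,\dots,L\}$ and is given by a symmetric function $f:\{1,\dots,L\}^2\to\{0,1\}$. Distinct vertices $(h,i)$ and $(h',i')$ are adjacent if and only if exactly one of the following holds:

- $h=h'$ and $|i-i'|=1$;
- $f(i,i')=1$.

A *ruler of length $L$* is a flipped half-graph of length $L$ or a flipped $3P_L$. Its *positions* are $a_1,\dots,a_L$ or $(1,1),\dots,(1,L)$ respectively, in this order.

**Theorem 2.4** (Mählmann [Mäh25]). *A hereditary class of unbounded shrub-depth contains, for every $t$, a flipped half-graph of length $t$ or a flipped $tP_t$.*

Bounded shrub-depth implies bounded clique-width [GHN+19]. So the graphs of any class of unbounded clique-width contain rulers of every length as induced subgraphs.

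## 3 Monadic Second-Order Logic

We refer to [CE12] for the logics $\mathrm{MSO}_1$, CMSO and $\mathrm{MSO}_2$. A *label* is a unary predicate.

**Model Checking.** The problem $\mathrm{MC}(\mathcal L,\mathcal D)$ asks, given $G\in\mathcal D$ and a sentence $\varphi$ of the logic $\mathcal L$, whether $G\models\varphi$. It is *fixed-parameter tractable* if it can be solved in time $f(|\varphi|)\cdot|G|^{O(1)}$, and it is in $\mathsf{XP}$ if it can be solved in time $|G|^{f(|\varphi|)}$, for a computable function $f$.

**Theorem 3.1** ([Cou90, CMR00, OS06]; see also [CE12]). *If $\mathcal C$ has bounded clique-width, then $\mathrm{MC}(\mathrm{CMSO},\mathcal C^V)$ is fixed-parameter tractable. If $\mathcal C$ has bounded treewidth, then so is $\mathrm{MC}(\mathrm{MSO}_2,\mathcal C^{VE})$.*

**Pieces and Types.** An *$s$-piece* is a graph $P$ with a map $\alpha_P:V(P)\to\mathbb F_2^s$, regarded as $2^s$ labels. For $s$-pieces $P$ and $P'$, the graph $P\oplus P'$ is their disjoint union together with all edges $uv$ such that $u\in V(P)$, $v\in V(P')$ and $\langle\alpha_P(u),\alpha_{P'}(v)\rangle=1$. If $S\subseteq V(G)$ and $\rho(S)\le s$, then factoring the matrix of the cut gives $G=P\oplus P'$ with $V(P)=S$.

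Fix $q$ and $p$. We allow graphs and pieces to carry three distinguished vertex sets, which are empty unless specified. The operation $\oplus$ takes their unions. The *type* of a graph or piece is the set of its true CMSO-sentences that have quantifier rank at most $q$ and use only moduli dividing $p$.

The operation $\oplus$ is a disjoint union followed by a quantifier-free redefinition of the edges. So the standard composition theorem and the standard count of types give the following; see [CE12, Chapter 5].

**Lemma 3.2.** *For fixed $q$, $p$ and $s$, the type of $P\oplus P'$ depends only on the types of $P$ and $P'$. For fixed $q$ and $p$, the number of types of $s$-pieces is at most $\tau(s)$, for a non-decreasing elementary function $\tau$.*

## 4 Linked Rulers

In this section we find small members of $\mathcal C$ containing a ruler whose segments are linked to one another.

### 4.1 Linked Pairs

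We first show that being linked is definable. This is a form of Tutte's linking theorem; compare [Oum05, Theorem 6.1]. We include the short proof.

**Lemma 4.1.** *A pair $(I,J)$ is linked if and only if there is a set $W\subseteq V(G)\setminus(I\cup J)$ with $\mathrm{rk}(I\cup W,J\cup W)=|I|+|W|$. Consequently a $\mathrm{C_2MSO}$-formula $\mathit{link}(I,J)$ defines the linked pairs.*

*Proof.* Let $R,C,U\subseteq V(G)$ with $U$ disjoint from $R\cup C$. Let $\kappa(R,C;U)$ be the minimum of $\mathrm{rk}(R\cup U_1,C\cup U_2)$ over all partitions $(U_1,U_2)$ of $U$. We claim that

$$\kappa(R,C;U)=\max_{W\subseteq U}\big(\mathrm{rk}(R\cup W,C\cup W)-|W|\big).$$

Given $W$ and a partition, delete the rows $W\cap U_2$ and the columns $W\cap U_1$. This lowers the rank by at most $|W|$, which proves "$\ge$".

We prove "$\le$" by induction on $|U|$. The case $U=\varnothing$ is trivial. Put $\kappa:=\kappa(R,C;U)$ and pick $u\in U$. If $\kappa(R,C;U-u)\ge\kappa$, we are done by induction. Otherwise some partition $(U_1,U_2)$ of $U-u$ has $\mathrm{rk}(R\cup U_1,C\cup U_2)\le\kappa-1$. For any partition $(U_1',U_2')$ of $U-u$, inequality (1) gives

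$$\begin{aligned}&\mathrm{rk}(R\cup U_1,\ C\cup U_2)+\mathrm{rk}((R+u)\cup U_1',\ (C+u)\cup U_2')\\&\quad\ge\mathrm{rk}(R\cup(U_1\cap U_1'),\ (C+u)\cup U_2\cup U_2')+\mathrm{rk}((R+u)\cup U_1\cup U_1',\ C\cup(U_2\cap U_2'))\\&\quad\ge2\kappa.\end{aligned}$$

Hence $\kappa(R+u,C+u;U-u)\ge\kappa+1$. Induction provides a set $W'$ for this triple, and $W:=W'+u$ proves the claim.

The first assertion is the case $R=I$, $C=J$, $U=V(G)\setminus(I\cup J)$. The rank condition says that for every non-empty $T\subseteq I\cup W$, some vertex of $J\cup W$ has an odd number of neighbours in $T$. This is expressible in $\mathrm{C_2MSO}$. □

Let $(I,J)$ be linked. An $(I,J)$-cut is *tight* if its cut-rank is $|I|$. For example, $I$ is tight. A vertex $v\notin I\cup J$ is *critical* for $(I,J)$ if the pair is not linked in $G-v$.

**Lemma 4.2.** *For every linked pair there is a chain $A_0\subsetneq\dots\subsetneq A_n$ of tight cuts such that, for each critical vertex $v$, we have $A_i\setminus A_{i-1}=\{v\}$ for some $i$.*

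*Proof.* By (2), the tight cuts are closed under union and intersection. Take a maximal chain. It runs from the least tight cut to the greatest.

Let $v$ be critical. Some $(I,J)$-cut $A$ of $G-v$ has cut-rank less than $|I|$ in $G-v$. Restoring $v$ on either side raises the rank by at most 1, so both $A$ and $A+v$ are tight in $G$. Thus $v\notin A_0$ and $v\in A_n$. Let $i$ be least with $v\in A_i$, and put $A':=A_{i-1}\cup(A\cap A_i)$. Both $A'$ and $A'+v=A_{i-1}\cup((A+v)\cap A_i)$ are tight and lie between $A_{i-1}$ and $A_i$. By maximality they equal $A_{i-1}$ and $A_i$. □

### 4.2 Smallest Realisations

For the rest of Section 4, fix a definable hereditary class $\mathcal C$.

**Definition 4.3.** A *specification* consists of a graph on a vertex set $Y$ and a set $\mathcal P$ of pairs of disjoint subsets of $Y$. A *realisation* is a graph $G\in\mathcal C$ that induces the given graph on $Y$ and in which every pair of $\mathcal P$ is linked. A set $S\subseteq V(G)$ is *free* if $S\cap Y=\varnothing$.

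The following lemma is the core of the paper. Its function $F$ does not depend on the specification.

**Lemma 4.4.** *There is a non-decreasing elementary function $F$, depending only on $\mathcal C$, such that the following holds for every realisation $G$ of a specification $(Y,\mathcal P)$ with the least possible number of vertices.*

1. *Every free set $S$ with $\rho(S)\le s$ has at most $F(s)$ vertices.*
2. *If $|I|\le j$ for all $(I,J)\in\mathcal P$, then $|V(G)|\le|Y|+|\mathcal P|\,(|Y|+1)\,F(2j)$.*

*Proof.* Choose $q$ and $p$ so that types determine the truth of three formulas: the sentence defining $\mathcal C$, the formula $\mathit{link}(I,J)$, and the formula saying that the vertex in a given singleton set is critical for $(I,J)$. Put $F(s):=\tau(s)^2$. We begin with two consequences of minimality.

(a) *Every vertex $v\notin Y$ is critical for some pair in $\mathcal P$.* Indeed, $G-v$ belongs to $\mathcal C$ and induces the right graph on $Y$, but it is not a realisation.

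(b) *The free sets of cut-rank at most $s$ have at most $\tau(s)$ different cardinalities.* For each such set $S$, fix a decomposition $G=P_S\oplus P_S'$ into $s$-pieces with $V(P_S)=S$. Suppose that $P_S$ and $P_T$ have the same type and $|T|<|S|$. Form $G':=P_T\oplus P_S'$, using a disjoint copy of $P_T$. By Lemma 3.2, $G'\in\mathcal C$. Since $Y\subseteq V(P_S')$, the graphs $G$ and $G'$ induce the same graph on $Y$. For $(I,J)\in\mathcal P$, apply Lemma 3.2 with $I$ and $J$ distinguished in $P_S'$. It shows that $(I,J)$ is linked in $G'$. So $G'$ is a smaller realisation, a contradiction.

For Part 1, let $S$ be free and non-empty, with $\rho(S)\le s$. Classify the vertices $v\in S$ by the type of $P_S$ with $\{v\}$ distinguished. Some class $K$ has at least $|S|/\tau(s)$ vertices. By Lemma 3.2, all vertices of $K$ are critical for the same pairs of $\mathcal P$. By (a), there is therefore one pair $(I,J)\in\mathcal P$ for which they are all critical.

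Let $A_0,\dots,A_n$ be the chain of Lemma 4.2 for this pair. As $S$ is free, $S\cup A_i$ is an $(I,J)$-cut, so $\rho(S\cup A_i)\ge|I|=\rho(A_i)$. Now (2) gives

$$\rho(S\cap A_i)\le\rho(S)+\rho(A_i)-\rho(S\cup A_i)\le s.$$

The sets $S\cap A_i$ are free, and they have at least $|K|$ different cardinalities. By (b), $|K|\le\tau(s)$. Hence $|S|\le\tau(s)^2$.

For Part 2, take a pair in $\mathcal P$ and its chain. At most $|Y|$ of the differences $A_i\setminus A_{i-1}$ meet $Y$. The others form at most $|Y|+1$ runs of consecutive differences. The union of a run is free and is the difference of two tight cuts, so its cut-rank is at most $2j$. By Part 1 it has at most $F(2j)$ vertices. Every critical vertex outside $Y$ lies in such a run. So the pair has at most $(|Y|+1)F(2j)$ critical vertices outside $Y$, and (a) completes the proof. □

### 4.3 Unbreakable Graphs

Put $Q(s):=F(2s)+s$. This function is elementary. Call a graph *unbreakable* if, for all $s$ and all $A$ with $\rho(A)\le s$, either $A$ or its complement has at most $Q(s)$ vertices.

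**Lemma 4.5.** *If $\mathcal C$ has unbounded clique-width, then so do the unbreakable graphs in $\mathcal C$.*

*Proof.* Let $k\ge2$. By Theorem 2.2, some $G_0\in\mathcal C$ has a well-linked set $X$ of size $k$. Consider the specification consisting of $G_0[X]$ and all pairs of disjoint subsets of $X$ of equal size. It is realised by $G_0$. Let $G$ be a smallest realisation. Then $X$ is well-linked in $G$, so $G$ has rank-width at least $k/3$.

Suppose $\rho(A)\le s$ in $G$. Since $X$ is well-linked, we may assume that $|A\cap X|\le s$, complementing $A$ if necessary. The set $A\setminus X$ is free and has cut-rank at most $2s$. By Lemma 4.4, $|A|\le F(2s)+s$. □

The next lemma is the usual construction of independent sets in the matroid of a tangle; compare [RS91].

**Lemma 4.6.** *Let $G$ be unbreakable, with more than $3Q(j)$ vertices. Let $B_1,\dots,B_n$ be disjoint vertex sets, each of size greater than $Q(j)$, and let $0\le k_1,\dots,k_n\le j$. There are sets $I_x\subseteq B_x$ with $|I_x|=k_x$ such that $(I_x,I_y)$ is linked whenever $x\ne y$ and $k_x=k_y$.*

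*Proof.* Call a set *small* if it has at most $Q(j)$ vertices. Call $I$ *independent* if every small set $A\supseteq I$ has $\rho(A)\ge|I|$. The empty set is independent. We show that an independent set $I\subseteq B_x$ with $|I|<j$ can be enlarged within $B_x$.

Let $\mathcal A$ be the family of small sets $A\supseteq I$ with $\rho(A)=|I|$. It contains $I$. Let $A,A'\in\mathcal A$. Independence gives $\rho(A\cap A')\ge|I|$, so $\rho(A\cup A')\le|I|$ by (2). The complement of $A\cup A'$ has more than $Q(j)$ vertices. By unbreakability $A\cup A'$ is small, and hence it belongs to $\mathcal A$.

So $\mathcal A$ has a greatest member $A^*$. As $A^*$ is small, there is a vertex $v\in B_x\setminus A^*$. A small superset of $I+v$ has cut-rank at least $|I|$. Equality is impossible, since the superset is not contained in $A^*$. Thus $I+v$ is independent.

We can therefore choose independent sets $I_x\subseteq B_x$ of size $k_x$. Suppose $k_x=k_y$ and some $(I_x,I_y)$-cut has cut-rank less than $k_x$. Then the cut or its complement is small. This contradicts the independence of $I_x$ or of $I_y$. □

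### 4.4 Linking the Segments of a Ruler

We can now state the outcome of this section.

**Theorem 4.7.** *Suppose that $\mathcal C$ has unbounded clique-width. Let $B_1,\dots,B_n\subseteq\{1,\dots,L\}$ be disjoint sets, each of size greater than $Q(j)$, and let $0\le k_1,\dots,k_n\le j$. There is a graph $H\in\mathcal C$ such that:*

1. *$H$ contains an induced ruler of length $L$, whose positions we identify with $1,\dots,L$;*
2. *there are sets $I_x\subseteq B_x$ with $|I_x|=k_x$ such that $(I_x,I_y)$ is linked in $H$ whenever $x\ne y$ and $k_x=k_y$;*
3. *$|V(H)|\le3L+n^2(3L+1)Q(j)$.*

*Proof.* By Lemma 4.5 and Theorem 2.4, some unbreakable graph $G\in\mathcal C$ contains an induced ruler of length at least $\max(L,3Q(j)+1)$. Shorten the ruler to length $L$, and let $Y$ be its vertex set, so that $|Y|\le3L$. Lemma 4.6 provides sets $I_x$ that are linked in $G$ as required.

Consider the specification consisting of $G[Y]$ and the pairs $(I_x,I_y)$ with $x\ne y$ and $k_x=k_y$. It is realised by $G$. Let $H$ be a smallest realisation. Properties 1 and 2 hold by definition, and Property 3 follows from Part 2 of Lemma 4.4. □

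The graph $G$ in this proof may be enormous. Its size has no effect on the size of $H$.

## 5 Defining a Complete Graph on a Linked Ruler

We need two further formulas. The first is essentially contained in [Mäh25].

**Lemma 5.1.** *There is an $\mathrm{MSO}_1$-formula $x\le y$ such that every graph with an induced ruler can be labelled so that the formula defines the order of the positions.*

*Proof.* Labels record the kind of ruler. In a flipped half-graph, label the two sides. The positions are ordered by inclusion of their neighbourhoods in the other side, and one more label records the direction of this order.

In a flipped $3P_L$, label the three sets $R_h:=\{h\}\times\{1,\dots,L\}$ and the vertex $(1,1)$. For $u=(1,i)$, choose any $u'=(3,i'')$ that has the same neighbours in $R_2$ as $u$. Such a vertex exists, as $i''=i$ is a possible choice. For every choice we have $f(i'',\cdot)=f(i,\cdot)$. So a vertex $v=(1,i')\ne u$ is adjacent to exactly one of $u$ and $u'$ if and only if $|i-i'|=1$. This defines the path through the positions. The order along a path with a marked end is $\mathrm{MSO}_1$-definable. □

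**Lemma 5.2.** *There is an $\mathrm{MSO}_2$-formula $\mathit{paths}(I,J)$ that holds for every linked pair and implies $|I|\le|J|$.*

*Proof.* The formula says that there are disjoint $I$–$J$ paths, one starting at each vertex of $I$. This implies $|I|\le|J|$.

If the formula fails, then by Menger's theorem some set $Z$ with $|Z|<|I|$ meets all $I$–$J$ paths. Let $A$ consist of $Z\setminus J$ and all vertices reachable from $I\setminus Z$ in $G-Z$. Then $A$ is an $(I,J)$-cut, and every edge leaving $A$ has an end in $Z$. Hence $\rho(A)\le|Z|<|I|$, and the pair is not linked. □

*Proof of Theorem 1.3.* Choose $d$ with $Q(j)\le\mathrm{tow}_d(j)$ for all $j\ge1$, and put $c:=d+2$. These constants depend only on $\mathcal C$. Given $m$, let $j\ge1$ be least with $\mathrm{tow}_c(j)\ge m$.

**Codes.** For $0\le i\le c$ and $0\le a<\mathrm{tow}_i(j)$, a *level-$i$ code of $a$* is an interval of positions. Its first position is called its *head* and carries a label $D_i$.

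- In a level-0 code, the head is followed by a *block* of $Q(j)+1$ positions.
- In a level-$(i+1)$ code of $a$, the head is followed by level-$i$ codes of the exponents that occur in the binary expansion of $a$. These exponents are less than $\mathrm{tow}_i(j)$.

A *slot* for two numbers $a<b<m$ consists of a head labelled $D_{c+1}$, followed by level-$c$ codes of $a$ and of $b$. Write down one slot for each pair $0\le a<b<m$, one after the other, and let $L$ be the total length.

For each level-0 code, with head $x$, let $B_x$ be its block and $k_x<j$ the number it encodes. Apply Theorem 4.7 to these data to obtain $H$ and the sets $I_x$. Label $H$ with $D_0,\dots,D_{c+1}$, with the labels of Lemma 5.1, and with one label for the union of the sets $I_x$. The number of labels does not depend on $m$.

**Formulas.** A code or slot whose head has label $D_i$ extends up to the next head with a label $D_{i'}$, $i'\ge i$, or to the end of the ruler. So we can define the positions that belong to it. In particular we can define $I_x$ from $x$. For heads $x,y$ of level 0, put

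$$\mathit{eq}_0(x,y):=\ x=y\ \vee\ \big(\mathit{link}(I_x,I_y)\wedge\mathit{link}(I_y,I_x)\big).$$

If $k_x=k_y$, this holds by Theorem 4.7. If it holds, then $|I_x|=|I_y|$, so $k_x=k_y$.

For heads $x,y$ of level $i+1$, let $\mathit{eq}_{i+1}(x,y)$ say that every level-$i$ head in the code of $x$ is $\mathit{eq}_i$-related to a level-$i$ head in the code of $y$, and conversely. By induction, $\mathit{eq}_i(x,y)$ holds exactly when the two codes represent the same number. Now define:

- $\mathit{vertex}(x)$: $x$ is the first level-$c$ head in its $\mathit{eq}_c$-class;
- $\mathit{edge}(y)$: $y$ is the head of a slot;
- $\mathit{inc}(x,y)$: $\mathit{vertex}(x)$ and $\mathit{edge}(y)$ hold, and the slot of $y$ contains a level-$c$ head that is $\mathit{eq}_c$-related to $x$.

These formulas do not depend on $m$, and they define the incidence structure of $K_m$. We used only two facts about $\mathit{link}$: it holds for linked pairs, and it implies $|I|\le|J|$. By Lemma 5.2 we may replace it by $\mathit{paths}$, which gives $\mathrm{MSO}_2$-formulas.

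**Size.** For large $m$ we have $j\ge2$, and

$$m>\mathrm{tow}_c(j-1)=\mathrm{tow}_{c-1}(2^{j-1})\ge\mathrm{tow}_{c-1}(j).$$

Hence $Q(j)\le\mathrm{tow}_{c-2}(j)<\log m$. Every encoded number is less than $m$, so a code contains at most $\log m+1$ codes of the next lower level. A level-$c$ code therefore has length $O(\log^{c+1}m)$, and $L=O(m^2\log^{c+1}m)$. There are at most $L$ blocks. By Theorem 4.7,

$$|V(H)|=O(L^3\log m)=O(m^7).\qquad\square$$

## 6 Proof of the Main Theorem

*Proof of Theorem 1.2.* The upper bounds are Theorem 3.1.

Suppose that $\mathcal C$ has unbounded clique-width. Let $H_m$ be the labelled graphs of Theorem 1.3, and introduce one further label $\mathit{On}$. Let $\psi$ be the sentence saying that the elements satisfying $\mathit{vertex}$ can be 3-coloured so that every element satisfying $\mathit{edge}$ and $\mathit{On}$ has ends of different colours.

Given a graph $\Gamma$ on $m$ vertices, regard it as a subgraph of the copy of $K_m$ defined in $H_m$, and put the label $\mathit{On}$ on its edges. The resulting graph lies in $\mathcal C^V$. It satisfies $\psi$ if and only if $\Gamma$ is 3-colourable.

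If model checking is in $\mathsf{XP}$, then $\psi$ can be evaluated in polynomial time on $\mathcal C^V$. With $H_m$ and its copy of $K_m$ as advice, 3-colourability is then in $\mathsf{P/poly}$, and so $\mathsf{NP}\subseteq\mathsf{P/poly}$. The sentence $\psi$ can be taken in $\mathrm{C_2MSO}$ or in $\mathrm{MSO}_2$. This proves Part 1, and Part 2 for classes of unbounded clique-width.

It remains to treat classes of bounded clique-width and unbounded treewidth. Graphs of bounded clique-width with no $K_{t,t}$ subgraph have bounded treewidth [GW00]. So for every $t$, some member of $\mathcal C$ has a $K_{t,t}$ subgraph. By heredity there is such a member with $2t$ vertices. For $t=m^2$, vertex and edge labels can select the incidence graph of $K_m$ in it, and the reduction above applies. □

*Proof of Corollary 1.4.* On graphs of bounded degeneracy, with or without vertex labels, every $\mathrm{MSO}_2$-sentence is equivalent to an $\mathrm{MSO}_1$-sentence [Cou03]. Applying this to the $\mathrm{MSO}_2$-version of $\psi$ proves Part 1.

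For Part 2 and the final assertion, let $\psi$ be the hard sentence of $\mathrm{C_2MSO}$ or $\mathrm{MSO}_1$. It uses a fixed number of labels, and we show how to remove them without leaving the logic.

Suppose first that $\mathcal C$ is closed under adding pendant vertices. Attach to each vertex a bounded number of leaves, at least two, which encodes its set of labels. The original vertices are those of degree at least 2, and their labels are first-order definable.

Suppose next that $\mathcal C$ is closed under adding twins of one kind, and consider the twin classes of that kind. For twins with equal labels, the truth of $\psi$ depends only on their number up to a fixed threshold and on its parity. So we can delete vertices until all twin classes have bounded size, without changing the truth of $\psi$.

Now enlarge each class to a bounded size that encodes the multiset of label sets in it. This neither merges nor splits twin classes. A sentence can guess a labelled induced subgraph that meets every class in the encoded multiset, and evaluate $\psi$ on it. Every such subgraph is isomorphic to the labelled graph that we enlarged. □

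We finally check the example from the introduction. The class of graphs with no triangle and no induced subdivision of $K_{2,3}$ is hereditary, definable, and closed under adding pendant vertices. Its members have no $K_{3,3}$ subgraph, so it has bounded degeneracy by [KO04]. It has unbounded treewidth [ST21], and hence unbounded clique-width [GW00]. Thus the final assertion of Corollary 1.4 applies.

## 7 Conclusion

On the labelled graphs of a definable hereditary class, the theorems of Courcelle and of Courcelle, Makowsky and Rotics describe the limit of tractability exactly, unless the polynomial hierarchy collapses. In particular, logarithmic width does not lead to any new tractable classes of this kind.

The proof also shows why no growth condition is needed. In Lemma 4.5, the set $V(G)\setminus X$ is free and has cut-rank at most $k$, so $G$ has at most $k+F(k)$ vertices. The clique-width of a definable hereditary class is therefore either bounded or, for infinitely many $n$, at least a fixed iterated logarithm of $n$.

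We have not removed labels and parity in general. Parity enters the hard sentence only through Lemma 4.1, so a substitute for that formula would give Part 1 of Theorem 1.2 for $\mathrm{MSO}_1$. We also do not know whether the graphs $H_m$ can be computed in polynomial time. If they can, the assumption $\mathsf P\ne\mathsf{NP}$ suffices throughout.
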